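\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}

\begin{document}

\title[Bounded magnetic potentials: an elementary proof]
{An elementary proof of uniqueness in the inverse boundary problem
for a magnetic Schr\"odinger operator with bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Krupchyk and Uhlmann:
on any bounded open set in $\R^n$, $n\ge 3$, the Cauchy data of a magnetic
Schr\"odinger operator with complex $L^\infty$ potentials determine the
magnetic field and the electric potential. The required Carleman estimate
comes from an exact factorization and one integration by parts, and the same
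pair of solutions recovers both unknowns.
\end{abstract}

\maketitle

\section{Introduction and statement of result}

Let $n\ge 3$, let $\Omega\subset\R^n$ be open and bounded, and let
$A\in L^\infty(\Omega,\C^n)$, $q\in L^\infty(\Omega,\C)$. With $D=-i\nabla$,
the magnetic Schr\"odinger operator with these potentials is
\[
L_{A,q}u=(D+A)^2u+qu=-\Delta u+A\cdot Du+D\cdot(Au)+(A^2+q)u .
\]
All dot products and pairings $\langle\cdot,\cdot\rangle$ in this paper are
bilinear. For $u,v\in H^1(\Omega)$ put
\begin{equation}\label{eq_form}
Q^\Omega_{A,q}(u,v)=\int_\Omega
\big((\nabla+iA)u\cdot(\nabla-iA)v+quv\big)\,dx .
\end{equation}
This equals $\langle L_{A,q}u,v\rangle$ when $v$ is a test function. Thus
$L_{A,q}u=0$ in $\Omega$ exactly when $Q^\Omega_{A,q}(u,\cdot)$ vanishes on
$H^1_0(\Omega)$, the closure of $C_0^\infty(\Omega)$ in $H^1(\Omega)$. Since
$Q^\Omega_{A,q}(u,v)=Q^\Omega_{-A,q}(v,u)$, the transpose of $L_{A,q}$ is
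$L_{-A,q}$.

As $\p\Omega$ is arbitrary, boundary values are understood as in \cite{KU14}.
The trace of $u\in H^1(\Omega)$ is its class $[u]$ in
$H^1(\Omega)/H^1_0(\Omega)$. The magnetic normal derivative of a solution $u$
is the functional $N_{A,q}u:[v]\mapsto Q^\Omega_{A,q}(u,v)$ on this quotient.
The Cauchy data form the set
\[
C_{A,q}=\{([u],N_{A,q}u): u\in H^1(\Omega),\ L_{A,q}u=0\text{ in }\Omega\}.
\]
This set does not change when the gradient of a function in
$C_0^\infty(\Omega)$ is added to $A$. The inverse problem therefore asks for
$q$ and for the magnetic field $dA$, the distributional exterior derivative of
$A$ viewed as a $1$-form.

Sun \cite{Sun} solved the problem for $W^{2,\infty}$ magnetic potentials under
a smallness hypothesis, and Nakamura, Sun and Uhlmann \cite{NSU} for smooth
potentials of any size. Tolmasky \cite{Tol} lowered the regularity of $A$ to
$C^1$, and Salo \cite{Salo} to Dini continuity. Krupchyk and Uhlmann
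\cite{KU14} reached bounded potentials, and later carried their method over to
admissible manifolds \cite{KU18}. Certain small unbounded magnetic potentials
in $\R^3$ were treated by Haberman \cite{Hab18}.

Our aim is a simpler proof of the main result of \cite{KU14}, which reads as
follows.

\begin{thm}[Krupchyk--Uhlmann]\label{thm_main}
Suppose that $\Omega\subset\R^n$ is open and bounded, $n\ge3$, and that
$A_j\in L^\infty(\Omega,\C^n)$, $q_j\in L^\infty(\Omega,\C)$, $j=1,2$, satisfy
$C_{A_1,q_1}=C_{A_2,q_2}$. Then $dA_1=dA_2$ and $q_1=q_2$ in $\Omega$.
\end{thm}

Apart from basic facts about distributions and $H^1$, the proof uses only
Plancherel's theorem, the Hahn--Banach theorem and the fundamental solution of
$\bar\p$. As in the works above, complex geometric optics solutions are
inserted into an integral identity. From \cite{KU14} we also keep two ideas:
to solve from $H^{-1}$ to $H^1$, and to approximate $A$ in $L^2$ only. The
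simplifications are the following.

\begin{enumerate}
\item The analytic core of \cite{KU14} is a Carleman estimate with a gain of
two derivatives, quoted from Salo and Tzou \cite{ST}. Its proof first gives an
$L^2$ estimate and then shifts the Sobolev index by semiclassical
pseudodifferential calculus; see also \cite[Section 2]{KU18}. We prove the one
case that is needed directly, with no shift of index. The conjugated Laplacian
is the product of two first order operators, and each of them gains one
derivative.

\item We let the semiclassical parameter tend to zero before removing the
mollification, and we mollify the phase itself. Derivative bounds for the
amplitude, the coupling of the two scales, and the weighted $L^2$ estimate for
the Cauchy transform from \cite{SU} are then unnecessary.

\item The phase factor in the limiting integral identity is removed by
Lagrange's interpolation formula. This applies to bounded measurable
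potentials as they stand, with no asymptotics at infinity and no second
approximation argument.

\item Once $dA_1=dA_2$ is known, that same phase factor turns out to be the
gauge transformation between $A_1$ and $A_2$. Inserting it into
\eqref{eq_form} recovers $q$ from the solutions already constructed. This
replaces the Poincar\'e lemma for currents, the regularity theorem for the
primitive, and the results on gauge invariance and on extension of Cauchy data
used in \cite{KU14}.
\end{enumerate}

The devices behind these steps have their own history. The convexified weight
is that of \cite{KSU,DKSU,ST}. Proving Carleman estimates by factorization
goes back to Calder\'on \cite{Cal}; see also \cite{LL}. The closest use for
the present problem is by Chung \cite{Ch1,Ch2}, who employs the same factors
to shift the index in an $L^2$ estimate for partial data. The freedom to
multiply the amplitude by a solution of the homogeneous transport equation is
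exploited in \cite{DKSU}. The identity in (3) is due to Eskin and Ralston
\cite{ER}, with related ideas in \cite{Sun}; we prove it by symmetrizing
Cauchy kernels, a technique familiar from \cite{Mel}. The computation of the
primitive in (4) imitates the classical solution of the $\bar\p$ equation with
compact support \cite[Section 2.3]{Hor}.

Complex geometric optics solutions were introduced by Sylvester and Uhlmann
\cite{SU} for the related Calder\'on problem. There, uniqueness is now known
for Lipschitz conductivities \cite{HT,CR}, where \cite{CR} also relies on a
convexified linear weight. For $W^{1,n}$ conductivities see \cite{Hab15} when
$n=3,4$, and the recent preprint \cite{CJLT} when $n\ge4$. No result from the
papers cited in this introduction is assumed below.

Section \ref{sec_CGO} proves the Carleman estimate and constructs the
solutions. Section \ref{sec_proof} deduces Theorem \ref{thm_main}.

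\section{Construction of complex geometric optics solutions}\label{sec_CGO}

Fix a ball $B=\{|x|<R\}$ containing $\overline\Omega$, and a function
$\chi\in C_0^\infty(\R^n)$ equal to $1$ on $B$. All potentials are extended by
zero outside $\Omega$. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and,
for $0<h\le1$,
\[
\|u\|_{\pm1}=\|(1+h^2|D|^2)^{\pm1/2}u\| .
\]
These norms on $H^{1}(\R^n)$ and $H^{-1}(\R^n)$ are dual to each other, and
\[
\|u\|_1^2=\|u\|^2+\|h\nabla u\|^2,\qquad \|u\|_{-1}\le\|u\|,\qquad
\|hD\cdot F\|_{-1}\le\|F\| .
\]
Constants $C$ do not depend on $h$. We begin with the Laplacian.

\begin{prop}\label{prop_carleman}
Let $M\ge1$, $0<h\le\min\{M^{-1/2},(2MR)^{-1}\}$, and
$\varphi=x_1/h+Mx_1^2/2$. Then
\[
\sqrt M\,\|u\|_1\le 6\,\|e^{\varphi}h\Delta(e^{-\varphi}u)\|_{-1},
\qquad u\in C_0^\infty(B).
\]
\end{prop}

\begin{proof}
Write $x=(x_1,x')$ and $\varphi'=1/h+Mx_1$, and let $K$ be the Fourier
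multiplier $|\xi'|$ in the variables $x'$. It commutes with $\p_1$ and with
functions of $x_1$, and $\Delta=\p_1^2-K^2$. Hence
\[
e^{\varphi}\Delta(e^{-\varphi}u)=(\p_1-\varphi'-K)w,
\qquad w:=(\p_1-\varphi'+K)u .
\]
Both $u$ and $w$ belong to $H^1(\R^n)$ and are supported in the slab
$|x_1|\le R$, where $|h\varphi'-1|\le1/2$.

The first factor is elliptic. Indeed, the symbol $ih\xi_1-1-h|\xi'|$ of
$h\p_1-1-hK$ has modulus at least $(1+h^2|\xi|^2)^{1/2}$, so that
\begin{equation}\label{eq_first}
\|h(\p_1-\varphi'-K)w\|_{-1}\ge\|w\|-\|(h\varphi'-1)w\|\ge\tfrac12\|w\| .
\end{equation}

In the second factor, $\p_1$ is skew-symmetric, $K-\varphi'$ is symmetric, and
$[K-\varphi',\p_1]=\varphi''=M$. An integration by parts therefore gives
\[
\|w\|^2=\|\p_1u\|^2+\|(K-\varphi')u\|^2+M\|u\|^2 .
\]
As $h\le M^{-1/2}$, each of $\|u\|$, $\|h\p_1u\|$ and $\|h(K-\varphi')u\|$ is
at most $M^{-1/2}\|w\|$. Since $|h\varphi'|\le3/2$ on the slab, it follows
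that $\|hKu\|\le\frac52M^{-1/2}\|w\|$. Thus
\[
\|u\|_1^2=\|u\|^2+\|h\p_1u\|^2+\|hKu\|^2\le 9M^{-1}\|w\|^2 ,
\]
and \eqref{eq_first} finishes the proof.
\end{proof}

From now on $\zeta=\mu_1+i\mu_2$, where $\mu_1,\mu_2\in\R^n$ are orthonormal
and independent of $h$. Because $\zeta\cdot\zeta=0$, we have
\begin{equation}\label{eq_P}
P:=e^{-x\cdot\zeta/h}\,hL_{A,q}\,e^{x\cdot\zeta/h}
=hL_{A,q}-2\zeta\cdot(\nabla+iA).
\end{equation}
The usual absorption and duality arguments, as in \cite{KU14}, turn
Proposition \ref{prop_carleman} into a solvability statement for $P$.

\begin{prop}\label{prop_solve}
For all sufficiently small $h$ and all $f\in H^{-1}(\R^n)$, there is
$r\in H^1(\R^n)$ with $Pr=f$ in $B$ and $\|r\|_1\le C\|f\|_{-1}$.
\end{prop}

\begin{proof}
After a rotation, $x\cdot\zeta=x_1+ix_2$. Let $M,h,\varphi,u$ be as in
Proposition \ref{prop_carleman}. Then
\[
e^{\varphi}h(L_{-A,q}+\Delta)(e^{-\varphi}u)
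=-A\cdot hDu-hD\cdot(Au)-2i(A\cdot h\nabla\varphi)u+h(A^2+q)u .
\]
The norm $\|\cdot\|_{-1}$ of the right side is at most $C_0\|u\|_1$, where
$C_0=5\|A\|_{L^\infty}+\|A^2+q\|_{L^\infty}$ does not depend on $M$. Fixing
$\sqrt M=6(C_0+1)$, we get
\begin{equation}\label{eq_absorbed}
\|u\|_1\le\|e^{\varphi}hL_{-A,q}(e^{-\varphi}u)\|_{-1}.
\end{equation}
Now $e^\varphi=m\,e^{x\cdot\zeta/h}$ with $m=e^{Mx_1^2/2-ix_2/h}$. The
functions $\chi m^{\pm1}$ and $h\nabla(\chi m^{\pm1})$ are bounded uniformly
in $h$. So multiplication by $\chi m^{\pm1}$ is uniformly bounded for
$\|\cdot\|_1$, and by duality for $\|\cdot\|_{-1}$. Applying
\eqref{eq_absorbed} to $mu$ thus gives
\[
\|u\|_1\le C\|P^tu\|_{-1},\qquad u\in C_0^\infty(B),
\]
where $P^t=e^{x\cdot\zeta/h}\,hL_{-A,q}\,e^{-x\cdot\zeta/h}$ is the transpose
of $P$.

Consequently $P^tu\mapsto\langle f,u\rangle$ is a well-defined functional of
norm at most $C\|f\|_{-1}$ on the subspace $P^tC_0^\infty(B)$ of
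$H^{-1}(\R^n)$. By the Hahn--Banach theorem it is given by pairing with some
$r\in H^1(\R^n)$ with $\|r\|_1\le C\|f\|_{-1}$. The identity
$\langle P^tu,r\rangle=\langle f,u\rangle$ for $u\in C_0^\infty(B)$ says that
$Pr=f$ in $B$.
\end{proof}

We can now construct the solutions. They are needed only in the limit
$h\to0$, and no rate of convergence is required.

\begin{prop}\label{prop_cgo}
Let $\Phi\in L^\infty_{\mathrm{loc}}(\R^n)$ satisfy
$\zeta\cdot\nabla\Phi=-i\zeta\cdot A$. Then there are $v_h\in H^1(B)$ such
that $L_{A,q}(e^{x\cdot\zeta/h}v_h)=0$ in $B$ and
\[
v_h\to e^{\Phi},\qquad h\nabla v_h\to0\qquad\text{in }L^2(B)\text{ as }h\to0 .
\]
\end{prop}

\begin{proof}
It suffices to show that
\[
d(h):=\inf\big\{\|v-e^\Phi\|_{L^2(B)}+\|h\nabla v\|_{L^2(B)}:
v\in H^1(B),\ Pv=0\text{ in }B\big\}
\]
tends to zero. Fix $a\in C_0^\infty(\R^n)$, independent of $h$. Then
$L_{A,q}a$ is a fixed element of $H^{-1}(\R^n)$. Since $h^2/(1+h^2|\xi|^2)$ is
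at most $1/(1+|\xi|^2)$ and tends to zero, dominated convergence gives
$\|hL_{A,q}a\|_{-1}\to0$. Let $r$ be given by Proposition \ref{prop_solve} for
\[
f=hL_{A,q}a-2\cdot\mathbf 1_B\,\zeta\cdot(\nabla+iA)a .
\]
By \eqref{eq_P}, $v=a-r$ solves $Pv=0$ in $B$. Therefore
\begin{equation}\label{eq_limsup}
\limsup_{h\to0}d(h)\le\|a-e^\Phi\|_{L^2(B)}
+C\|\zeta\cdot(\nabla+iA)a\|_{L^2(B)},
\end{equation}
with $C$ independent of $a$.

Take $a=\chi e^{\Phi*\rho_\varepsilon}$, where $\rho_\varepsilon$ is a
standard mollifier. In $B$ we have
\[
\zeta\cdot(\nabla+iA)a=i\zeta\cdot(A-A*\rho_\varepsilon)\,a .
\]
As $\varepsilon\to0$, the functions $\Phi*\rho_\varepsilon$ stay uniformly
bounded on $B$, while $\Phi*\rho_\varepsilon\to\Phi$ and
$A*\rho_\varepsilon\to A$ in $L^2(B)$. So the right side of \eqref{eq_limsup}
tends to zero.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

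Assume that $C_{A_1,q_1}=C_{A_2,q_2}$, and set
$W=(W_1,\dots,W_n)=A_1-A_2$. For $j=1,2$, let $Q_j^\Omega$ and $Q_j^B$ denote
the form \eqref{eq_form} with potentials $A_j,q_j$, integrated over $\Omega$
and over $B$. The hypothesis enters only through the following standard
identity; compare \cite{Sun,Salo,KU14}.

\begin{prop}\label{prop_identity}
If $u_1,u_2\in H^1(B)$ satisfy $L_{A_1,q_1}u_1=0$ and $L_{-A_2,q_2}u_2=0$ in
$B$, then $Q_1^B(u_1,u_2)=Q_2^B(u_1,u_2)$. Equivalently,
\begin{equation}\label{eq_identity}
\int_B\Big(iW\cdot(u_1\nabla u_2-u_2\nabla u_1)
+(A_1^2-A_2^2+q_1-q_2)u_1u_2\Big)dx=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $w\in H^1(\Omega)$ be a solution of $L_{A_2,q_2}w=0$ with the same Cauchy
data as $u_1|_\Omega$. Then
\[
Q_1^\Omega(u_1,u_2)=Q_2^\Omega(w,u_2)=Q_2^\Omega(u_1,u_2).
\]
The first equality is that of the normal derivatives. The second holds because
$w-u_1\in H_0^1(\Omega)$ and $u_2$ solves the transposed equation. On
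$B\setminus\Omega$ both forms have the integrand $\nabla u_1\cdot\nabla u_2$.
\end{proof}

Let $\xi\in\R^n$. As $n\ge3$, we can choose orthonormal $\mu_1,\mu_2$
perpendicular to $\xi$; put $\zeta=\mu_1+i\mu_2$. We describe a point $x$ by
$z=x\cdot\zeta\in\C$ and by its projection $y\in\R^{n-2}$ onto
$\{\mu_1,\mu_2\}^\perp$. Then $x\cdot\xi$ depends only on $y$, and
$\zeta\cdot\nabla=2\p_{\bar z}$ has the fundamental solution
$E=(2\pi z)^{-1}\otimes\delta(y)$. If $f$ is bounded and compactly supported,
then
\[
(E*f)(z,y)=\frac1{2\pi}\int_\C\frac{f(z',y)}{z-z'}\,d\lambda(z')
\]
is bounded and vanishes for large $|y|$. Here $\lambda$ is Lebesgue measure.
Define
\[
\Phi_1=ix\cdot\xi-iE*(\zeta\cdot A_1),\qquad
\Phi_2=iE*(\zeta\cdot A_2),\qquad
\psi=E*(\zeta\cdot W).
\]
Proposition \ref{prop_cgo} applies to $(A_1,q_1,\zeta,\Phi_1)$ and to
$(-A_2,q_2,-\zeta,\Phi_2)$. It provides solutions
$u_1=e^{x\cdot\zeta/h}v_1$ and $u_2=e^{-x\cdot\zeta/h}v_2$ as in Proposition
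\ref{prop_identity}, with $v_j\to e^{\Phi_j}$ and $h\nabla v_j\to0$ in
$L^2(B)$. Hence, in $L^1(B)$ as $h\to0$,
\begin{equation}\label{eq_product}
u_1u_2=v_1v_2\to e^{ix\cdot\xi}e^{-i\psi}
\end{equation}
and
\[
h(u_1\nabla u_2-u_2\nabla u_1)
=-2\zeta v_1v_2+v_1h\nabla v_2-v_2h\nabla v_1
\to-2\zeta\,e^{ix\cdot\xi}e^{-i\psi}.
\]
The limit of $h$ times \eqref{eq_identity} therefore gives
\begin{equation}\label{eq_with_phase}
\int_{\R^n}(\zeta\cdot W)\,e^{ix\cdot\xi}e^{-i\psi}\,dx=0 .
\end{equation}

The factor $e^{-i\psi}$ can be dropped, by the following form of the
Eskin--Ralston identity \cite{ER}.

\begin{lem}\label{lem_ER}
Let $f\in L^\infty(\C)$ have compact support, and let $F=(2\pi z)^{-1}*f$.
Then $\int fe^{-iF}\,d\lambda=\int f\,d\lambda$.
\end{lem}

\begin{proof}
Since $F$ is bounded, we may expand the exponential, and it is enough to show
that $\int fF^k\,d\lambda=0$ for $k\ge1$. For each $j=0,\dots,k$,
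\[
(2\pi)^k\int_\C fF^k\,d\lambda=\int_{\C^{k+1}}
\frac{f(z_0)\cdots f(z_k)}{\prod_{l\ne j}(z_j-z_l)}\,
d\lambda(z_0)\cdots d\lambda(z_k),
\]
as one sees by integrating in $z_j$ last. Fubini's theorem applies because
$|z|^{-1}*|f|$ is bounded. Now sum over $j$. For distinct $z_0,\dots,z_k$, the
sum $\sum_j\prod_{l\ne j}(z_j-z_l)^{-1}$ is zero, being the coefficient of
$t^k$ in Lagrange's formula
\[
\sum_{j=0}^k\ \prod_{l\ne j}\frac{t-z_l}{z_j-z_l}=1 . \qedhere
\]
\end{proof}

Apply the lemma to $f=\zeta\cdot W(\cdot,y)$ for almost every $y$. Writing
$\widehat W(\xi)=\int We^{ix\cdot\xi}\,dx$, we find that
\eqref{eq_with_phase} becomes
\[
(\mu_1+i\mu_2)\cdot\widehat W(\xi)=0 .
\]
The same holds with $-\mu_2$ in place of $\mu_2$, and $\mu_1$ may be any unit
vector perpendicular to $\xi$. So $\mu\cdot\widehat W(\xi)=0$ for every real
$\mu\perp\xi$, and in particular
$\xi_j\widehat W_k(\xi)=\xi_k\widehat W_j(\xi)$. As $\xi$ is arbitrary,
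\begin{equation}\label{eq_closed}
\p_jW_k=\p_kW_j\quad\text{in }\R^n,\qquad 1\le j,k\le n .
\end{equation}
This proves that $dA_1=dA_2$.

We turn to the electric potentials, keeping $\xi,\zeta,\psi,u_1,u_2$ as above.
Since $W$ has compact support, \eqref{eq_closed} gives
\[
\p_j\psi=E*(\zeta\cdot\p_jW)=E*(\zeta\cdot\nabla W_j)
=(\zeta\cdot\nabla E)*W_j=W_j .
\]
Thus $\psi$ is Lipschitz and $\nabla\psi=A_1-A_2$. Choose $R'<R$ with
$\Omega\subset\{|x|<R'\}$. On the connected set $\{|x|>R'\}$ the function
$\psi$ is constant, and the constant is zero because $\psi$ vanishes for large
$|y|$. Hence $(e^{i\psi}-1)u_j\in H_0^1(B)$ for $j=1,2$. The equations for
$u_1$ and $u_2$, together with Proposition \ref{prop_identity}, now yield
\begin{equation}\label{eq_gauge}
Q_1^B(u_1,e^{i\psi}u_2)=Q_1^B(u_1,u_2)=Q_2^B(u_1,u_2)=Q_2^B(e^{i\psi}u_1,u_2).
\end{equation}
The gradient terms at the two ends of \eqref{eq_gauge} are the same, since
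\begin{align*}
(\nabla-iA_1)(e^{i\psi}u_2)&=e^{i\psi}(\nabla-iA_2)u_2,\\
(\nabla+iA_2)(e^{i\psi}u_1)&=e^{i\psi}(\nabla+iA_1)u_1 .
\end{align*}
What remains is
\[
\int_B(q_1-q_2)\,e^{i\psi}u_1u_2\,dx=0 .
\]
By \eqref{eq_product}, $e^{i\psi}u_1u_2\to e^{ix\cdot\xi}$ in $L^1(B)$. The
Fourier transform of $q_1-q_2$ therefore vanishes at every $\xi\in\R^n$, and
so $q_1=q_2$. This proves Theorem \ref{thm_main}. \qed

\end{document}
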